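\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}

\begin{document}
\title[Reflexivity of arbitrary Banach $C(K)$-modules]{Reflexivity and weak compactness in arbitrary Banach $C(K)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the reflexivity criterion of Kitover and Orhon from finitely generated to arbitrary Banach $C(K)$-modules. A module is reflexive if and only if no cyclic subspace contains $l^1$ or $c_0$ and it has no biorthogonal system of a kind considered by Pt\'ak. On a module without such a system, every operator that is weakly compact on each cyclic subspace is weakly compact. We determine the $C^*$-algebras whose finitely generated modules obey the original criterion. Finally, a reflexive finitely generated $C(K)$-module is almost isometric to a submodule of a reflexive Banach lattice, whereas a reflexive module of multiplicity two need not embed in any order continuous Banach lattice.
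\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a compact Hausdorff space, and let the scalar field $\K$ be $\mathbb R$ or $\mathbb C$. A Banach $C(K)$-module is a Banach space $X$ with a contractive unital action of $C(K)$. Its \textbf{cyclic subspaces} $X(x)=cl(C(K)x)$ are Banach lattices. We say that $X$ has \textbf{finite multiplicity} if the idempotents of $C(K)$ generate $C(K)$ and form a Bade complete Boolean algebra of projections on $X$, and there are disjoint idempotents $\chi_\alpha$ with supremum $1$ such that each $\chi_\alpha X$ is finitely generated. Consider the following conditions.
\begin{enumerate}
\item $X$ is reflexive.
\item Neither $l^1$ nor $c_0$ embeds in $X$.
\item $l^1$ does not embed in $X'$.
\item Neither $l^1$ nor $c_0$ embeds in a cyclic subspace of $X$.
\item All cyclic subspaces of $X$ are reflexive.
\end{enumerate}
One always has $(1)\Rightarrow(3)\Rightarrow(2)\Rightarrow(4)$, see \cite[Lemma 3]{KO}, and $(4)\Leftrightarrow(5)$ is Lozanovsky's theorem \cite[2.4.15]{MN}. Kitover and Orhon \cite{KO} proved that all five conditions are equivalent if $X$ is finitely generated or of finite multiplicity. Freeman, Hu, Liu and Shen \cite{FHLS} recently obtained such a criterion for strongly countably additive projection-valued measures under a localization hypothesis on $X''$. Duru, Kitover and Orhon \cite[Theorem 10.3]{DKO} proved an operator version for atomic Boolean algebras with finite-dimensional atoms: a disjointness preserving operator that is weakly compact on each cyclic subspace is weakly compact. They left the nonatomic case open.

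Our purpose is to identify the only further obstruction in an arbitrary module. We call sequences $\{u_j\}\subset X$, $\{f_i\}\subset X'$ a \textbf{Pt\'ak system} if there is a nonzero positive $\varphi\in C(K)'$ such that
\begin{equation}\label{ptak}
f_i(au_j)=\delta_{ij}\varphi(a)\quad\text{for all }a,i,j,\qquad
\sup_i\|f_i\|<\infty,\qquad \sup_n\Big\|\sum_{j\le n}u_j\Big\|<\infty .
\end{equation}
When $K$ is a point, these are the systems by which Pt\'ak \cite{P} characterized nonreflexive spaces.

\begin{theorem}\label{t1}
Let $X$ be any Banach $C(K)$-module.
\begin{enumerate}
\item[(a)] Suppose $X$ has no Pt\'ak system. If a bounded operator $T$ from $X$ into a Banach space $Y$ is weakly compact on each cyclic subspace, then $T$ is weakly compact.
\item[(b)] $X$ is reflexive if and only if it has no Pt\'ak system and satisfies one of the conditions $(2)$--$(5)$.
\end{enumerate}
\end{theorem}

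\begin{corollary}\label{c1}
Let $X$ be a closed submodule of a finitely generated module or of a module of finite multiplicity. Then a bounded operator on $X$ is weakly compact if and only if it is weakly compact on each cyclic subspace.
\end{corollary}

The identity operator gives the theorems of \cite{KO}. The corollary also settles the nonatomic case of \cite{DKO}, with no assumption that $T$ preserves disjointness.

Modules and cyclic subspaces over a unital $C^*$-algebra $A$ are defined in the same way. In \eqref{ptak} we then require that $\varphi$ be majorized by a multiple of a tracial state, which is automatic for $C(K)$.

\begin{theorem}\label{t2}
Let $A$ be a unital $C^*$-algebra.
\begin{enumerate}
\item[(a)] A Banach $A$-module is reflexive if and only if it satisfies $(5)$ and has no Pt\'ak system. In particular $(1)\Leftrightarrow(5)$ for finitely generated modules.
\item[(b)] Conditions $(1)$--$(5)$ are equivalent for all finitely generated Banach $A$-modules if and only if every irreducible representation of $A$ is finite-dimensional.
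\end{enumerate}
\end{theorem}

Problem 1 of \cite{KO} asks when a reflexive, in particular finitely generated, $C(K)$-module embeds in a reflexive Banach lattice. By a \textbf{lattice module} we mean a Banach lattice on which $C(K)$ acts through the ideal center.

\begin{theorem}\label{t3}
Let $X$ be a Banach $C(K)$-module that is finitely generated, or countably generated and of finite multiplicity. Then $(1)$--$(5)$ are equivalent to each of the following.
\begin{enumerate}
\item[(6)] For every $\varepsilon>0$ there are a reflexive lattice module $R$ and a module map $J:X\to R$ with $\|x\|\le\|Jx\|\le(1+\varepsilon)\|x\|$.
\item[(7)] $X$ is the image of a reflexive lattice module under a bounded module map.
\end{enumerate}
\end{theorem}

For atomic algebras, an embedding of $X$ as a Banach space follows from \cite[1.g.5]{LT1} and \cite{FJT}. Examples \ref{e2} and \ref{e3} show that one cannot take $\varepsilon=0$ and cannot omit countable generation.

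\section{Preliminaries}

In this section $A$ is a unital $C^*$-algebra or the real algebra $C(K)$, and $X$ is a Banach $A$-module. Put $M=A''$ and identify $A'$ with the normal functionals on $M$. We refer to \cite{T} for von Neumann algebras.

For $x\in X$ and $f\in X'$ define $\omega_{x,f}\in A'$ by $\omega_{x,f}(a)=f(ax)$. The formulas
\[
(fa)(x)=\omega_{x,f}(a),\qquad (a\xi)(f)=\xi(fa)\qquad(a\in M,\ \xi\in X'')
\]
define contractive actions of $M$, on the right on $X'$ and on the left on $X''$. Put $\omega_{\xi,f}(a)=\xi(fa)$. We call $\xi$ \textbf{normal} (\textbf{singular}) if all the functionals $\omega_{\xi,f}\in M'$ are normal (singular). The decomposition of $M'$ into normal and singular parts commutes with multiplication by elements of $M$. Hence every $\xi$ is the sum of a normal and a singular element: the normal one sends $f$ to the value at $1$ of the normal part of $\omega_{\xi,f}$. This decomposition is also used in \cite{KO2,FHLS}.

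Each $x\in X$ is normal, and $Mx\subset X(x)''\subset X''$. Let $\widehat X$ be the closed linear span of $MX$ in $X''$. If all the orbit maps $A\ni a\mapsto ax$ are weakly compact, then $Mx\subset X(x)$ and $\widehat X=X$.

Let $\tau$ be a tracial state on $A$. Its support $z\in M$ is central, and $\tau$ is faithful on $N=zM$. For $A=C(K)$, $\tau$ is a probability measure and $N=L^\infty(\tau)$. For normal $\xi$ define $\pr{\xi}{f}\in L^1(N,\tau)$ by $\omega_{\xi,f}(a)=\tau(a\pr{\xi}{f})$, $a\in N$. Then
\[
\pr{a\xi}{fb}=a\pr{\xi}{f}b\quad(a,b\in M),\qquad \|\pr{\xi}{f}\|_1\le\|\xi\|\|f\|.
\]

\begin{lemma}\label{L1}
There is no Pt\'ak system in a reflexive module, in a closed submodule of a finitely generated module, or in a closed submodule of a $C(K)$-module of finite multiplicity.
\end{lemma}

\begin{proof}
Suppose \eqref{ptak} holds. If $X$ is reflexive, let $s$ and $f$ be weak cluster points of the partial sums of $\{u_j\}$ and of $\{f_i\}$. Then $f_i(s)=\varphi(1)>0$ for all $i$, so $f(s)\neq0$. But $f(u_j)=0$ for all $j$, so $f(s)=0$.

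By the Hahn--Banach theorem a Pt\'ak system in a submodule gives one in the whole module. In the case of finite multiplicity $\varphi(1)=\sum_\alpha f_1(\chi_\alpha u_1)$, so $\varphi(\chi_\alpha)>0$ for some $\alpha$, and $\{\chi_\alpha u_j\},\{f_i\}$ is a Pt\'ak system in $\chi_\alpha X$. Thus we may assume that $X$ is generated by $x_1,\dots,x_n$.

Choose $\tau$ with $\varphi\le c\tau$. Then $\pr{u_j}{f_i}=\delta_{ij}h$ with $0\le h\ne0$. For $m\ge n$ let $r(x)$ be the row $(\pr{x}{f_i})_{i\le m}$. Let $P\in M_m(N)$ be the right support of the matrix with rows $r(x_1),\dots,r(x_n),0,\dots,0$. It is equivalent to the left support, so $(\mathrm{Tr}\otimes\tau)(P)\le n$. The identity $r(x)P=r(x)$ holds for the generators, hence for all $x$. Taking $x=u_1,\dots,u_m$ gives $P\ge \mathrm{diag}(e,\dots,e)$, where $e$ is the support of $h$. Thus $m\tau(e)\le n$ for all $m$, which is impossible.
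\end{proof}

The next lemma is our main tool. Its conclusion is a localization property of the kind assumed in \cite{FHLS}. Step 1 adapts the Luxemburg--Zaanen theorem that the associate of a saturated function norm is saturated.

\begin{lemma}\label{L2}
Suppose that $X$ has no Pt\'ak system, and that $A$ is commutative or $\widehat X=X$. Let $\xi\in X''$ be normal and let $\tau$ be a tracial state with support $z$. Then there are projections $p_k\uparrow z$ with $p_k\xi\in\widehat X$.
\end{lemma}

\begin{proof}
The seminorm $\rho(a)=\operatorname{dist}(a\xi,\widehat X)$ on $N$ satisfies $\rho(ba)\le\|b\|\rho(a)$.

\emph{Step 1.} Suppose there are no $0\ne h\in L^1(N,\tau)$ and $C>0$ such that
\begin{equation}\label{dom}
|\tau(ha)|\le C\rho(a)\qquad(a\in N).
\end{equation}
By the Hahn--Banach theorem each set $\{\rho\le\varepsilon\}$ is then dense in $L^2(N,\tau)$. Choose $a_n\in N$ with $\rho(a_n)\le2^{-n}$ and $\|z-a_n\|_2\le2^{-n}$. Let $q_n$ be the spectral projection of $|a_n|$ for $[\frac12,\infty)$. Since $q_n=ba_n$ with $\|b\|\le2$, we have $\rho(q_n)\le2^{1-n}$. Also
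\[
\|z-q_n\|_2\le\|(z-a_n)(z-q_n)\|_2+\|a_n(z-q_n)\|_2\le2^{-n}+\tfrac12\|z-q_n\|_2,
\]
so $\tau(z-q_n)\le4^{1-n}$. The projections $p_k=\bigwedge_{n\ge k}q_n$ increase to $z$, and $\rho(p_k)\le\inf_{n\ge k}\rho(q_n)=0$, as required. It remains to show that \eqref{dom} with $h\neq0$ produces a Pt\'ak system.

\emph{Step 2.} By the polar decomposition there is $b\in N$ such that $e=hb$ is a nonzero projection. Then $|\tau(ea)|\le C\|b\|\rho(a)$. Hence there is $\Phi\in X'''$ that vanishes on $\widehat X$ and satisfies $\Phi(a\xi)=\tau(ea)$ for $a\in N$.

We use the following consequence of the theorems of Goldstine and Mazur. If $S:Z\to Z_1$ is bounded, $\zeta\in Z''$ and $S''\zeta\in Z_1$, then $S''\zeta$ is in the norm closure of $S(\|\zeta\|B_Z)$. For normal $\eta$, the second adjoint of $f\mapsto\pr{\eta}{f}$ sends $\Phi$ to the functional $a\mapsto\Phi(a\eta)$ on $N$. This is $e\in L^1(N,\tau)$ if $\eta=\xi$, and $0$ if $\eta\in X$. The second adjoint of $x\mapsto\pr{x}{f}$ sends $\xi$ to $\pr{\xi}{f}$. Given $\varepsilon_n\downarrow0$, we may apply this to finitely many such operators at once and choose $f_1,x_1,f_2,x_2,\dots$ with $\|f_n\|\le\|\Phi\|$, $\|x_n\|\le\|\xi\|$ and
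\begin{gather*}
\|\pr{\xi}{f_n}-e\|_1<\varepsilon_n,\qquad \|\pr{x_j}{f_n}\|_1<\varepsilon_n\quad(j<n),\\
\|\pr{x_n-\xi}{f_i}\|_1<\varepsilon_{n+1}\quad(i\le n).
\end{gather*}
Put $x_0=0$, $u_j=x_j-x_{j-1}$, and $E_{ji}=\pr{u_j}{f_i}-\delta_{ij}e$. Then $\|E_{ji}\|_1\le\theta_{ji}^2$, where $\theta_{ji}=(3\varepsilon_{\max(i,j)})^{1/2}$. We take the $\varepsilon_n$ so small that $\sum_{i,j}\theta_{ji}<\tau(e)/2\le1/2$.

\emph{Step 3.} Let $q_{ji}\in N$ be the spectral projection of $|E_{ji}|$ for $[0,\theta_{ji}]$. Since $\tau(z-q_{ji})\le\theta_{ji}$, the projection $q=e\wedge\bigwedge_{i,j}q_{ji}$ is nonzero. Moreover $\|qE_{ji}q\|\le\theta_{ji}$. The infinite matrices over $qNq$ for which $\sup_i\sum_j\|C_{ji}\|$ is finite form a unital Banach algebra. The matrix $G_{ji}=q\pr{u_j}{f_i}q$ is within $1/2$ of its unit, so it has an inverse $(C_{ji})$ of norm at most $2$. The functionals $g_i=\sum_kf_kC_{ki}$ are bounded, satisfy $g_i=g_iq$, and
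\[
\pr{qu_j}{g_i}=\sum_kG_{jk}C_{ki}=\delta_{ij}q.
\]
Thus $\omega_{qu_j,g_i}=\delta_{ij}\varphi$, where $\varphi=\tau(\,\cdot\,q)$ is nonzero and $0\le\varphi\le\tau$. If $\widehat X=X$, then $\{qu_j\},\{g_i\}$ is a Pt\'ak system. If $A$ is commutative, then $\omega_{qu_j,g_i}=\omega_{u_j,g_i}$, and $\{u_j\},\{g_i\}$ is one.
\end{proof}

We also need two facts about a bounded set $\mathcal M\subset C(K)'$. If it is not relatively weakly compact, there are $\delta>0$, disjoint open sets $U_k$ and $\nu_k\in\mathcal M$ with $|\nu_k(U_k)|>\delta$ (Grothendieck \cite{G}). If it is relatively weakly compact, it is uniformly absolutely continuous with respect to some probability measure (Bartle, Dunford and Schwartz, see \cite[I.2]{DU}).

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{t1}]
Part (b) follows from Lemma \ref{L1} and part (a) for the identity. We prove (a). By hypothesis $T''$ maps each $X(x)''$ into $Y$ and is weakly compact there. In particular $T''\widehat X\subset Y$. It suffices to show that $T''\xi\in Y$ when $\xi$ is normal and when $\xi$ is singular.

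\emph{The normal case.} We claim that $\mathcal M=\{\omega_{\xi,T'g}:\|g\|\le1\}\subset C(K)'$ is relatively weakly compact. If not, take $\delta$, $U_k$ and $\nu_k=\omega_{\xi,T'g_k}$ as in Grothendieck's theorem.

Fix $k$ and apply Lemma \ref{L2} with $\tau=|\nu_k|/\|\nu_k\|$. We get a projection $p\le z$ with $p\xi\in\widehat X$ and $|\nu_k(p1_{U_k})|>\delta$. Choose a finite sum $\sum b_lx_l$, with $b_l\in M$ and $x_l\in X$, within $2^{-k}$ of $p\xi$. By the theorems of Lusin and Tietze there are a compact set $C\subset U_k$ with $|\nu_k(p1_C)|>\delta$, and functions $a_l\in C(K)$ vanishing off $U_k$, such that $z1_Cb_l=z1_Ca_l$. Put $q_k=p1_C$ and $y_k=\sum a_lx_l\in X$. Then
\[
|\nu_k(q_k)|>\delta,\qquad\|q_k\xi-q_ky_k\|<2^{-k},\qquad q_ky_l=0\quad(l\ne k).
\]

Let $x=\sum c_ky_k$, with $c_k>0$ small enough for absolute convergence. Then $q_ky_k=c_k^{-1}q_kx\in X(x)''$. The $q_k$ are disjoint, so $\sum q_k\xi$, and hence $\sum q_ky_k$, is weakly unconditionally Cauchy. A weakly compact operator takes such a series to a convergent one. Therefore $\|T''q_k\xi\|\to0$, although $|(T''q_k\xi)(g_k)|=|\nu_k(q_k)|>\delta$. This proves the claim.

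Now let $\mathcal M$ be uniformly absolutely continuous with respect to a probability measure $\tau$, and take $p_k$ from Lemma \ref{L2}. Then $T''p_k\xi\in Y$ and $\|T''\xi-T''p_k\xi\|=\sup_{\nu\in\mathcal M}|\nu(1-p_k)|\to0$. Hence $T''\xi\in Y$.

\emph{The singular case.} Suppose $\|\xi\|\le1$ and $T''\xi\notin Y$. By the Hahn--Banach and Goldstine theorems there is a bounded weak*-null net $\{g_\gamma\}$ in $Y'$ such that $f_\gamma=T'g_\gamma$ satisfies $\xi(f_\gamma)\to1$. The functional $\psi_\gamma=|\omega_{\xi,f_\gamma}|\in M'$ is singular. Let $\lambda_\gamma$ be the measure representing its restriction to $C(K)$. Passing to a subnet, assume that $\lambda_\gamma\to\lambda$ weak*. Then $\limsup\lambda_\gamma(F)\le\lambda(F)$ for closed sets $F$.

We choose indices $\gamma_m$, writing $m$ for $\gamma_m$ in subscripts, vectors $x_m\in B_X$, and continuous functions $0\le b_m\le1$ with disjoint supports. With $y_m=b_mx_m$ and $F_m=\bigcup_{l\le m}\operatorname{supp}b_l$, they will satisfy
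\begin{enumerate}
\item[(i)] $\lambda(F_m)<\frac18$, and $\lambda_i(F_m)<\frac18$ for $i\le m$;
\item[(ii)] $|\xi(f_m)-1|<\frac18$, and $|f_m(y_l)|<\frac18$ for $l<m$;
\item[(iii)] $|f_i(y_m)-1|<\frac12$ for $i\le m$.
\end{enumerate}
Start with $F_0=\emptyset$. At step $m$ choose $\gamma_m$ so that (ii) holds and $\lambda_m(F_{m-1})<\frac18$. By regularity there is a continuous $0\le c\le1$, with support disjoint from $F_{m-1}$, such that $\psi_i(1-c)=\int(1-c)\,d\lambda_i<\frac18$ for $i\le m$.

Put $\sigma=\lambda+\lambda_1+\dots+\lambda_m$. Take $\eta>0$ so small that (i) will hold whenever $\sigma(\operatorname{supp}b_m)<\eta$. The normal functional $\sigma$ and the singular functional $\psi_1+\dots+\psi_m$ are disjoint in $M'$. So there is a projection $q\in M$ with $\sigma(q)<\eta$ and $\psi_i(1-q)<\frac18$ for $i\le m$. Then $|\xi(f_icq)-1|<\frac38$, and Goldstine's theorem gives $x_m\in B_X$ with
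\[
|\omega_{x_m,f_i}(cq)-1|<\tfrac38\qquad(i\le m).
\]
On the finitely many measures $\sigma$ and $\omega_{x_m,f_i}$, the projection $q$ acts as the indicator of a Borel set. By regularity and Urysohn's lemma there is a continuous $0\le b\le1$ with $\sigma(\operatorname{supp}b)<\eta$ and $|\omega_{x_m,f_i}(c(q-b))|<\frac18$ for $i\le m$. Setting $b_m=cb$ completes the step.

Let $x=\sum2^{-m}y_m$. Since $b_m^{1/n}x\to2^{-m}y_m$ as $n\to\infty$, all the $y_m$ lie in the unit ball of $X(x)$. So $\{Ty_m\}$ has a weak cluster point $y\in Y$. Let $g$ be a weak* cluster point of $\{g_i\}$. By (iii), $|g_i(y)|\ge\frac12$ for all $i$, so $|g(y)|\ge\frac12$. By (ii), $|g(Ty_l)|\le\frac18$ for all $l$, so $|g(y)|\le\frac18$. This is a contradiction.
\end{proof}

Corollary \ref{c1} now follows from Lemma \ref{L1}.

\begin{example}\label{e1}
Neither requirement in Theorem \ref{t1}(b) can be dropped. The cyclic $l^\infty$-modules $c_0$ and $l^1$ have no Pt\'ak system. If $\mathcal J$ is the James space, then the $L^\infty(0,1)$-module $L^2(0,1;\mathcal J)$ is not reflexive, although each of its cyclic subspaces is a Hilbert space.
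\end{example}

\begin{remark}
The hypothesis of \cite{FHLS} on a projection-valued measure $P$ is that for each countably additive $\eta\in X''$ there are sets $E_n$, increasing to the whole space, with $P(E_n)''\eta\in X$. This excludes Pt\'ak systems over the algebra of bounded measurable functions. Indeed, given \eqref{ptak}, let $Z$ be the closed submodule generated by the $u_j$. Let $\eta\in Z''$ be the countably additive part of a weak* cluster point of their partial sums. Then $(P(E)''\eta)(f_i)=\varphi(1_E)$ for all $i$. As $f_i\to0$ pointwise on $Z$, the relation $P(E)''\eta\in X$ forces $\varphi(1_E)=0$. Since $\varphi$ is nonzero and countably additive, their hypothesis fails.
\end{remark}

\section{Modules over $C^*$-algebras}

Cyclic subspaces need no longer be lattices. In place of Lozanovsky's theorem we use Lemma \ref{L2} and the theorem of Akemann, Dodds and Gamlen \cite{ADG}: every operator from a $C^*$-algebra into a space without a copy of $c_0$ is weakly compact.

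\begin{proof}[Proof of Theorem \ref{t2}]
Write $1=z_\infty+\sum z_\alpha$ as an orthogonal sum of central projections of $M$, where each $z_\alpha$ is the support of a tracial state and $z_\infty M$ is properly infinite or zero. Assume that $X$ satisfies (4) and has no Pt\'ak system. We first show that
\begin{equation}\label{fin}
(1-z_\infty)X''\subset X .
\end{equation}
By \cite{ADG}, $\widehat X=X$ and $Mx\subset X(x)$. If $e_n\in M$ are orthogonal projections and $x_n=e_nx_n$ is bounded, then all the $x_n$ lie in the cyclic subspace generated by $\sum2^{-n}x_n$. By (4), such a sequence is not equivalent to the basis of $l^1$ or $c_0$. This has two consequences.

First, $\|fe_n\|\to0$ for $f\in X'$. Otherwise, along a subsequence, there are $x_n=e_nx_n\in B_X$ with $f(x_n)>\delta>0$. Multiplying by contractions $\sum\theta_ne_n$ with $|\theta_n|=1$ gives $\|\sum t_nx_n\|\ge\delta\sum|t_n|$. It follows that for any orthogonal family $\{e_\beta\}$ with sum $e$, the series $\sum fe_\beta$ converges in norm, necessarily to $fe$. So each $\omega_{\xi,f}$ is completely additive, and every $\xi\in X''$ is normal \cite[III.3.11]{T}.

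Second, if $e_\beta\xi\in X$ for all $\beta$, then $e\xi\in X$. Indeed, if $\sum e_\beta\xi$ were not Cauchy, there would be orthogonal projections $d_n$ with $d_n\xi\in X$ and $\|d_n\xi\|>\delta>0$. Then $\delta\max|t_n|\le\|\sum t_nd_n\xi\|\le\|\xi\|\max|t_n|$, which is excluded. The sum of the series is $e\xi$ because $\xi$ is normal.

By Lemma \ref{L2} and the second consequence, $z_\alpha\xi\in X$ for every $\alpha$. One more application gives \eqref{fin}.

(a) Necessity and the last assertion follow from Lemma \ref{L1}. Assume (5) and that there is no Pt\'ak system. Choose $v_n\in z_\infty M$ with $v_n^*v_m=\delta_{nm}z_\infty$. Any bounded sequence $\{x_n\}$ in $z_\infty X$ lies in $X(x)$ for $x=\sum2^{-n}v_nx_n$, since $x_n=2^nv_n^*x$. So $z_\infty X$ is reflexive, that is, $z_\infty X''\subset X$. With \eqref{fin} this gives (1).

(b) Suppose all irreducible representations are finite-dimensional. Then $z_\infty=0$. This is due to Hamana \cite{H}, and we include a short argument. Let $I_n$ be the intersection of the kernels of the irreducible representations of dimension at most $n$. The algebra $(A/I_n)''$ is subhomogeneous, hence finite, so $z_\infty\in I_n''$. If $z_\infty\ne0$, take a state $\psi$ with $\psi(z_\infty)=1$, and $a_n\in I_n$ with $0\le a_n\le1$ and $\sum\psi(1-a_n)<\infty$. The lower semicontinuous affine function $\chi\mapsto\sum\chi(1-a_n)$ on the state space attains its finite minimum at a pure state $\chi_0$. Then $\chi_0(a_n)\to1$, although $\chi_0$ vanishes on $I_n$ for large $n$. So $z_\infty=0$. By \eqref{fin} and Lemma \ref{L1}, (4) implies (1) for finitely generated modules, and the remaining implications always hold.

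Conversely, let $A$ act irreducibly on an infinite-dimensional Hilbert space $H$. Realize $H$ as a complex Gaussian subspace of some $L^2(\Omega)$, and let $X$ be the closure of $H\otimes\mathcal J$ in $L^2(\Omega;\mathcal J)$. By the ideal property of Gaussian sums \cite[Section 6.1]{HNVW}, $\|a\otimes I\|\le\|a\|$ on $X$ for $a\in\mathcal L(H)$. So $X$ is a Banach $A$-module. Let $\{h_n\}$ be orthonormal, let $\{y_n\}$ be dense in $B_{\mathcal J}$, and put $x=\sum2^{-n}h_n\otimes y_n$. By Kaplansky's density theorem $X(x)\supset\mathcal L(H)x\supset H\otimes y_n$. Thus $X$ is cyclic. It contains $\mathcal J$, so (1) fails. But $\mathcal J'$ and $\mathcal J''$ are separable, so $X''\subset L^2(\Omega;\mathcal J'')$ has the Radon--Nikod\'ym property \cite[IV.1]{DU}. Hence separable subspaces of $X'$ have separable duals \cite[VII.2]{DU}, and (3) holds.
\end{proof}

\section{Embedding into reflexive Banach lattices}

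We return to $A=C(K)$. The idea is to represent vectors and functionals as fields of finite-dimensional vectors, and to round the functionals to a countable grid.

\begin{lemma}\label{L3}
Let $X$ be reflexive and as in Theorem \ref{t3}. There is a probability measure $\mu$ such that $X$ is an $L^\infty(\mu)$-module, $\omega_{x,f}=\pr{x}{f}\,d\mu$, and
\begin{equation}\label{oc}
\|1_Bx\|\to0\quad\text{as }\mu(B)\to0\qquad(x\in X).
\end{equation}
Moreover, up to a null set $K$ has a countable Borel partition $\{\Omega_\alpha\}$ such that each $1_{\Omega_\alpha}X$ has generators $x^\alpha_k$, $k\le n_\alpha<\infty$, for which there are $f^\alpha_l\in X'$ with $\pr{x^\alpha_k}{f^\alpha_l}=\delta_{kl}1_{\Omega_\alpha}$.
\end{lemma}

\begin{proof}
For each $x$ the set $\{\omega_{x,f}:\|f\|\le1\}$ is weakly compact. Let $\mu$ be a convex combination, with positive weights, of control measures of these sets for countably many generators. Then all $\omega_{x,f}\ll\mu$, and \eqref{oc} follows from uniform integrability.

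By exhaustion it suffices to find one $\Omega_\alpha$ of positive measure inside a given set $B$ of positive measure. After shrinking $B$, the module $1_BX$ has generators $x_1,\dots,x_n$, where $n=0$ is allowed. We perform Gaussian elimination, cutting all vectors down to $B$ whenever $B$ is shrunk. Suppose that $\pr{x_k}{f_i}=\delta_{ki}1_B$ for $i<l$ and all $k$. If $x_l=0$, discard it. Otherwise take $f$ with $\pr{x_l}{f}\ne0$. Shrink $B$ so that on $B$ all the $\pr{x_k}{f}$ are bounded and $\pr{x_l}{f}$ is bounded away from $0$. Multiplying $f$ by a bounded function gives $f_l$ with $\pr{x_l}{f_l}=1_B$. Replace $x_k$ by $x_k-\pr{x_k}{f_l}x_l$ for all $k\ne l$. The new vectors still generate $1_BX$, and the relations now hold for $i\le l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Each of (6) and (7) implies (1). Assume (1) and let $0<\varepsilon<1$. On $\Omega_\alpha$ define $\K^{n_\alpha}$-valued functions $\hat x=(\pr{x}{f_l^\alpha})_l$ and $\hat f=(\pr{x_l^\alpha}{f})_l$. There are constants $C_\alpha$ with $\int_{\Omega_\alpha}|\hat x|\,d\mu\le C_\alpha\|x\|$ and $\int_{\Omega_\alpha}|\hat f|\,d\mu\le C_\alpha\|f\|$. With the bilinear dot product, $\pr{x}{f}=\hat x\cdot\hat f$ a.e. This is clear on $\Omega_\alpha$ for $x=\sum a_kx^\alpha_k$, and follows in general by convergence in measure.

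\emph{Step 1: the lattice.} Take $0<\theta_\alpha\le1$ with $\sum\theta_\alpha C_\alpha<\varepsilon$. Let $D_\alpha\subset\K^{n_\alpha}$ be a $\theta_\alpha$-net that contains $0$ and has finitely many points in each ball. A \emph{selection} is a measurable function $s$ on $K$ with $s(\Omega_\alpha)\subset D_\alpha$. For $f\in B_{X'}$ fix a selection $s_f$ with $|s_f-\hat f|\le\theta_\alpha$ on $\Omega_\alpha$. For every Borel set $B$,
\begin{equation}\label{round}
\Big|\int_B|\hat x\cdot s_f|\,d\mu-\int_B|\pr{x}{f}|\,d\mu\Big|\le\varepsilon\|1_Bx\|.
\end{equation}
Let $\Sigma$ be the disjoint union of the sheets $\Omega_\alpha\times\{d\}$, $d\in D_\alpha$, each carrying the measure $\mu$. Enumerate the sheets as $S_1,S_2,\dots$ and put $Q_m=S_1\cup\dots\cup S_m$. Define $Jx(t,d)=\hat x(t)\cdot d$. Let $c_m$ be the norm of $J:X\to L^1(S_m)$, and take $w_m>0$ with $\sum w_mc_m<\varepsilon$. Let $G$ be the space of measurable functions on $\Sigma$ for which
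\[
\|F\|=\sup_{f\in B_{X'}}\int|F(t,s_f(t))|\,d\mu(t)+\sum_mw_m\int_{S_m}|F|
\]
is finite. This norm has the Fatou property, so $G$ is a Banach lattice. On $Q_m$ it is equivalent to the $L^1$-norm. The algebra $C(K)$ acts by multiplication in $t$, and $J$ is a module map. Since $\|x\|=\sup_{f\in B_{X'}}\int|\pr{x}{f}|\,d\mu$, \eqref{round} gives
\begin{equation}\label{iso}
(1-\varepsilon)\|x\|\le\|Jx\|\le(1+2\varepsilon)\|x\|.
\end{equation}
Put $W=\{uJx:x\in B_X,\ u\in L^\infty(\Sigma),\ |u|\le1\}$.

\emph{Step 2: tails.} Suppose $F_n=u_nJx_n\in W$ converges to $F$ weakly in each $L^1(S_m)$. We claim that $F\in G$ and $\|F1_{\Sigma\setminus Q_m}\|\to0$.

Given a selection $s$, let $a_n(t)=u_n(t,s(t))$ and let $y\in B_X$ be a weak cluster point of $\{a_nx_n\}$. Passing to the weak limit on each set $\{t\in\Omega_\alpha:s(t)=d\}$, we get
\begin{equation}\label{sel}
F(t,s(t))=\hat y(t)\cdot s(t)\quad\text{a.e.}
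\end{equation}
By \eqref{round} and the bound $\int_{S_m}|F|\le c_m$, we have $F\in G$, and the second term in the norm of the tail tends to $0$. By Chebyshev's inequality on each $\Omega_\alpha$, the measure of $\{t:(t,s_f(t))\notin Q_m\}$ tends to $0$ uniformly in $f\in B_{X'}$. So if the claim fails, there are $\delta>0$, $f_k\in B_{X'}$ and sets $B_k$ with
\[
\mu(B_k)\to0,\qquad\int_{B_k}|F(t,s_{f_k}(t))|\,d\mu>\delta .
\]
Passing to a subsequence and removing the later sets from the earlier ones, we may assume that the $B_k$ are disjoint. Apply \eqref{sel} to a selection that equals $s_{f_k}$ on $B_k$ for every $k$. By \eqref{round}, $\delta<(1+\varepsilon)\|1_{B_k}y\|$ for all $k$, contrary to \eqref{oc}.

\emph{Step 3: $W$ is relatively weakly compact.} Let $F_n=u_nJx_n\in W$. Since $X$ is reflexive, $\{Jx_n\}$, and hence $\{F_n\}$, is uniformly integrable on each sheet. So we may assume that $F_n\to F$ as in Step 2. Let $\Phi\in G'$. We have $\Phi((F_n-F)1_{Q_m})\to0$ for each $m$. By Step 2, to get $\Phi(F_n)\to\Phi(F)$ it suffices to show that $\sup_n|\Phi(F_n1_{\Sigma\setminus Q_m})|\to0$.

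Suppose not. Step 2 applies to constant sequences, so each $F_n$ is the norm limit of its truncations. Hence there are $\delta>0$, disjoint sets $H_k\subset\Sigma$ and indices $n_k$ with $|\Phi(F_{n_k}1_{H_k})|>\delta$. The functionals $g_k(x)=\Phi(u_{n_k}1_{H_k}Jx)$ satisfy $\sum|g_k(x)|\le\|\Phi\|\|Jx\|$. So $\sum g_k$ is weakly unconditionally Cauchy in the reflexive space $X'$, and $\|g_k\|\to0$. This contradicts $|g_k(x_{n_k})|>\delta$.

\emph{Step 4: interpolation.} The convex hull $V$ of $W$ is solid and, by Krein's theorem, relatively weakly compact. Let $\|\cdot\|_n$ be the gauge of $2^nV+2^{-n}B_G$, and let $R$ consist of those $F\in G$ for which $\|F\|_R=(\sum_{n\ge1}\|F\|_n^2)^{1/2}$ is finite. By the lemma of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{DFJP}, $R$ is reflexive, embeds continuously in $G$, and has $V$ in its unit ball. The gauges are lattice norms, so $R$ is a lattice module. With the equivalent norm $\max(\|F\|,\varepsilon\|F\|_R)$ on $R$, \eqref{iso} still holds. Since $\varepsilon$ is arbitrary, rescaling $J$ gives (6).

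The $f_l^\alpha$ separate the points of $1_{\Omega_\alpha}X$. By reflexivity their restrictions generate its dual. Thus the conclusion of Lemma \ref{L3} also holds for $X'$, and $X'$ embeds as a submodule of a reflexive lattice module. The adjoint of this embedding gives (7).
\end{proof}

In general $JX$ cannot be complemented. The Kalton--Peck space $Z_2$ is a reflexive $l^\infty$-module with two generators, and it is not isomorphic to a complemented subspace of any Banach lattice \cite{JLS}.

For the remaining examples fix a countably infinite set $\mathcal V$ of pairwise nonparallel unit vectors in $\mathbb R^2$. Let $v^\perp$ be the rotation of $v$ by a right angle.

\begin{lemma}\label{L4}
Let $E$ be an order continuous Banach lattice and let $U:\K^2\to E$ be linear. There are $v\in\mathcal V$ and $L\in\mathbb N$ with $\|(|Uv|-L|Uv^\perp|)^+\|<\frac14$.
\end{lemma}

\begin{proof}
Put $u=|U(1,0)|+|U(0,1)|$, and let $P_v$ be the band projection onto $\{Uv^\perp\}^d$. For distinct $v,w\in\mathcal V$, a multiple of $|Uv^\perp|+|Uw^\perp|$ majorizes $u$. So the vectors $P_vu$ are disjoint and order bounded, and $\|P_vu\|<\frac14$ for some $v$. As $L\to\infty$, $(|Uv|-L|Uv^\perp|)^+$ decreases to $P_v|Uv|\le P_vu$, and it converges in norm.
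\end{proof}

\begin{example}\label{e2}
\emph{Condition $(6)$ fails for $\varepsilon=0$.} Let $K$ have two points and let $X=\K^2\oplus\K^2$, with $\|(x,y)\|=\sup(|v\cdot x|+|v\cdot y|)$ over real unit vectors $v$. Suppose $J$ is an isometric module map into an order continuous lattice module. Then $Ux=J(x,0)$ and $Vy=J(0,y)$ are disjoint. Given $v$, take a positive functional $\Phi$ of norm one with $\Phi(|Uv|+|Vv|)=\|(v,v)\|=2$. Then $\Phi(|Uv|)=\Phi(|Vv|)=1$. For $r>0$,
\[
r\Phi(|Uv^\perp|)+1\le\|(rv^\perp,v)\|=\sqrt{1+r^2},
\]
so $\Phi(|Uv^\perp|)=0$. Hence $\|(|Uv|-L|Uv^\perp|)^+\|\ge1$ for all $v$ and $L$, contrary to Lemma \ref{L4}.
\end{example}

\begin{example}\label{e3}
\emph{There is a reflexive module of uniform multiplicity two that is not isomorphic to a subspace of any order continuous Banach lattice.} The family of sets below goes back to Benyamini and Starbird \cite{BS}, and the norm is modelled on that of Kutzarova and Troyanski \cite{KT}.

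Let $\Gamma=\prod_{n\ge1}\{1,\dots,n\}$. Call $I\subset\Gamma$ \emph{$n$-admissible} if any two of its points first differ in the $n$th coordinate. Then $|I|\le n$. Let $\{v_n\}$ be a sequence in $\mathcal V$ that takes each value infinitely often. For finitely supported $x:\Gamma\to\K^2$ put $p_{n,I}(x)=\sum_{\gamma\in I}|v_n\cdot x(\gamma)|$ and
\[
\|x\|=\sup\Big(\sum_ip_{n_i,I_i}(x)^2\Big)^{1/2}.
\]
The supremum is over finite families of disjoint sets $I_i$, with $I_i$ being $n_i$-admissible. The completion $X$ is an $l^\infty(\Gamma)$-module of uniform multiplicity two. Write $ve_\gamma$ for the function with value $v$ at $\gamma$ and $0$ elsewhere. If $I$ is $n$-admissible and $|I|=n$, then for all signs
\begin{equation}\label{est}
\Big\|\sum_{\gamma\in I}\pm v_ne_\gamma\Big\|\ge n,\qquad
\Big\|\sum_{\gamma\in I}\pm v_n^\perp e_\gamma\Big\|\le\sqrt n.
\end{equation}
The second estimate holds because a set $I_i$ containing two points of $I$ has $n_i=n$ and contributes nothing.

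\emph{$X$ is reflexive.} Cyclic subspaces have unconditional bases consisting of vectors $ve_\gamma$. By Corollary \ref{c1} and James' theorem \cite[1.c.12]{LT1}, it suffices to show that no normalized sequence $\{x_k\}$ with finite disjoint supports is equivalent to the basis of $c_0$ or $l^1$. The first case is excluded because $\|x+y\|^2\ge\|x\|^2+\|y\|^2$ for disjointly supported $x,y$.

For the second, note that the admissible sets, including $\emptyset$, form a compact subset of $\{0,1\}^\Gamma$. The functions on it that indicate whether $I$ meets $\operatorname{supp}x_k$ are continuous and tend to $0$ pointwise, hence weakly. By Mazur's theorem there are successive convex blocks $y_j$ of $\{x_k\}$ with $\sup_{n,I}p_{n,I}(y_j)\le2^{-j}/N_j$, where $N_j=1+\sum_{l<j}|\operatorname{supp}y_l|$. To estimate $\|y_1+\dots+y_m\|$, split each $I_i$ into its part in the first $\operatorname{supp}y_j$ that it meets, and the rest. The first parts contribute at most $\sqrt m$. Fewer than $N_j$ of the sets meet a support preceding that of $y_j$, so the other parts contribute at most $\sum2^{-j}\le1$. Thus $\|y_1+\dots+y_m\|\le\sqrt m+1$, which excludes $l^1$.

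\emph{$X$ does not embed.} Suppose $J:X\to E$ satisfies $\|x\|\le\|Jx\|\le C\|x\|$, with $E$ order continuous. For each $\gamma$ apply Lemma \ref{L4} to $w\mapsto J(we_\gamma)$, obtaining $v$ and $L$. Put $y_\gamma=J(ve_\gamma)$ and $z_\gamma=J(v^\perp e_\gamma)$. By order continuity there is a positive $\phi_\gamma\in E'$ with $\|g\|\le\phi_\gamma(g)+\frac18$ whenever $0\le g\le|y_\gamma|$ \cite[Theorem 4.18]{AB}. Take $\lambda\in\mathbb N$ with $\phi_\gamma(|y_\gamma|)\le\lambda^2/8$.

There are countably many triples $(v,L,\lambda)$. By Baire's theorem one of them is used on a set that is dense in some basic open subset of $\Gamma$. That set contains $n$-admissible sets $I$ with $|I|=n$ and $v_n=v$, for arbitrarily large $n$.

Fix such an $I$, and represent the band generated by the $y_\gamma,z_\gamma$, $\gamma\in I$, as a function lattice \cite[1.b.14]{LT2}. Write $y_\gamma=y'_\gamma+r_\gamma$, with $|y'_\gamma|\le|y_\gamma|\wedge L|z_\gamma|$ and $\|r_\gamma\|<\frac14$. For independent random signs $\epsilon_\gamma$ put
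\[
Z=\sum\epsilon_\gamma y'_\gamma,\qquad S=\Big(\sum|y'_\gamma|^2\Big)^{1/2},\qquad B=\{|Z|>\lambda S\}.
\]
Then $|Z|\le\lambda S+\sum1_B|y_\gamma|$. By Chebyshev's inequality $\E1_B\le\lambda^{-2}$ pointwise, so
\[
\E\big\|1_B|y_\gamma|\big\|\le\lambda^{-2}\phi_\gamma(|y_\gamma|)+\tfrac18\le\tfrac14 .
\]
Khintchine's inequality gives $S\le2L\,\E|\sum\epsilon_\gamma z_\gamma|$, so $\|S\|\le2LC\sqrt n$ by \eqref{est}. Using \eqref{est} once more,
\[
n\le\E\Big\|\sum\epsilon_\gamma y_\gamma\Big\|\le\frac n4+\frac n4+2\lambda LC\sqrt n,
\]
which is false for large $n$.
\end{example}

Thus the embedding problem of \cite{KO} has a positive answer for finitely generated modules, and a negative one for general modules of finite multiplicity. We do not treat it for infinite multiplicity, where the case of a one-point $K$ already amounts to describing all subspaces of reflexive Banach lattices. We also leave open the following question.

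\begin{problem}
Does Theorem \ref{t1}(a) hold for modules over every unital $C^*$-algebra?
\end{problem}

\end{document}
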